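\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\newcommand{\NS}{\mathrm{NS}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\PC}{\mathrm{PC}}
\newcommand{\peb}{\mathrm{Peb}}
\newcommand{\pred}{\mathrm{pred}}
\newcommand{\Black}{\mathsf{Black}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}

\title{Optimal Degree Separations for Algebraic Proof Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pebbling formulas with $n$ variables have constant degree refutations in
Polynomial Calculus (PC) and can require degree $\Omega(n/\log n)$ in Monomial
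Calculus (MC) and in Nullstellensatz (NS). No larger gap can be obtained from
these formulas. We prove separations with the optimal gap, constant versus
linear. Over every field there are systems of $O(n)$ quadratic equations in
$O(n)$ Boolean variables that have constant PC degree and require MC degree
$\Omega(n)$. Over every field of characteristic zero there are such systems that
have MC refutations of degree $3$ and require NS degree $\Omega(n)$. For
polynomial systems in this characteristic, this answers the question of Jaser
and Tor\'an on the optimal degree separation between NS and MC.

We also go beyond $n/\log n$ with CNF formulas. Over every field and for every
$\epsilon>0$, there are formulas of constant width and constant MC degree that
require NS degree $\Omega(n/\log^\epsilon n)$. With width and MC degree
$O(\log\log n)$ the lower bound becomes $\Omega(n)$.
\end{abstract}

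\section{Introduction}

An algebraic proof system certifies that a set of polynomials has no common
$\{0,1\}$-valued root. In Nullstellensatz \cite{BIKPP96} the certificate is a
single identity expressing $1$ as a combination of the polynomials. In
Polynomial Calculus \cite{CEI96} this combination is built step by step, and
cancellations along the way can keep the degree low. Monomial Calculus,
introduced by Berkholz and Grohe \cite{BG15} in the study of graph isomorphism,
lies between the two: a derived line can be multiplied further only if it is a
monomial or a monomial times an axiom. In all three systems, an unsatisfiable
set of constant degree polynomials in $n$ variables can be refuted in degree
$n+O(1)$. The largest conceivable gap between two of the systems is therefore
constant versus linear.

The first polynomial gap between NS and PC came from the house-sitting principle
\cite{CEI96,Buss98}. Buresh-Oppenheim, Clegg, Impagliazzo and Pitassi
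\cite{BCIP02} improved it to $O(1)$ versus $\Omega(n/\log n)$ using the pebbling
formulas $\peb(G)$, and to our knowledge this has remained the best bound. These
formulas are now completely understood in terms of degree. Their NS degree is
the reversible pebbling price of the graph $G$ \cite{dRMNPRV20,dRMNR21}, and
Jaser and Tor\'an \cite{JT26} proved that their MC degree is the black pebbling
price. As a consequence, the gap $O(1)$ versus $\Omega(n/\log n)$ already occurs
between PC and MC. Between MC and NS, the best gap recorded in \cite{JT26} is
$3$ versus $\log^c n$ for any constant $c$, due to Grohe and Pakusa \cite{GP17},
and determining the optimal one is posed there as an open problem.

The same characterizations show the limit of the method. Every graph with $n$
vertices and bounded in-degree has black and reversible pebbling price
$O(n/\log n)$ \cite{HPV77,DT85,Chan13}. Larger separations need other instances.

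\subsection{Our Results}

In Section~\ref{sec:zero} we consider fields of characteristic zero. We show
that $O(n)$ Boolean variables are enough to define $n$ linear forms that behave,
in refutations of degree up to $n$, like independent variables ranging over the
whole field. With this tool we construct quadratic systems in $O(n)$ Boolean
variables that have MC refutations of degree $3$ and require NS degree greater
than $n$ (Theorem~\ref{thm:mc-ns}), and others that have PC refutations of
degree $2$ and require MC degree greater than $n$ (Theorem~\ref{thm:pc-mc-zero}).
Both gaps in the hierarchy are thus as large as possible.

In Section~\ref{sec:pos} we turn to characteristic $p>0$. Here the hard instance
is explicit: it states that the field with $p^n$ elements has zero divisors.
It has PC refutations of degree $p+1$ and requires linear MC degree
(Theorem~\ref{thm:pc-mc-pos}). Over every field, the bound $\Omega(n/\log n)$ in
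the separations of PC from MC \cite{JT26} and from NS \cite{BCIP02} can therefore
be replaced by $\Omega(n)$ for quadratic systems (Corollary~\ref{cor:all}).

These systems are not encodings of CNF formulas. In Section~\ref{sec:cnf} we
treat formulas, over an arbitrary field. We first observe that negating the
variables of $\peb(G)$ already separates MC from NS by $3$ versus
$\Omega(n/\log n)$. We then improve this to $O(\kappa)$ versus
$\Omega(n/(\log n)^{1/\kappa})$, for formulas of width $O(\kappa)$ and every
$\kappa\le\log\log n$ (Theorem~\ref{thm:cnf}). For constant $\kappa\ge2$ this also
improves the separation between PC and NS from \cite{BCIP02} within the class of
constant width formulas.

We do not obtain a constant versus linear gap between MC and NS in positive
characteristic, nor between any two of the systems for CNF formulas. These cases
are discussed in Section~\ref{sec:open}.

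\section{Preliminaries}

We write $[n]=\{1,\dots,n\}$, and $\log$ is the logarithm in base $2$.

\subsection{Pebble Games}

Let $G=(V,E)$ be a directed acyclic graph (DAG) with a single sink, and let
$\pred(v)$ be the set of direct predecessors of $v$. In the \emph{black pebble
game} a pebble can be put on $v$ when all of $\pred(v)$ is pebbled, and pebbles
can be removed freely. In the \emph{reversible} game, removing a pebble from $v$
is subject to the same condition as placing it. A pebbling starts and ends with
the empty graph and pebbles the sink at some point. The least number of pebbles
that suffices is denoted by $\Black(G)$ and $\Rev(G)$, respectively. Clearly
$\Black(G)\le\Rev(G)$.

\begin{thm}[\cite{PTC77}]\label{thm:ptc}
For every $N\ge2$ there is a single-sink DAG $G$ with at most $N$ vertices,
in-degree at most $2$, and $\Black(G)=\Omega(N/\log N)$.
\end{thm}

\subsection{Formulas and Polynomials}

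The \emph{width} of a CNF formula is the largest number of literals in one of
its clauses. We use the same encoding as \cite{JT26}: over a field $\F$, the
clause $C=\bigvee_{x\in A}x\vee\bigvee_{y\in B}\bar y$ becomes the polynomial
$f_C=\prod_{x\in A}(1-x)\prod_{y\in B}y$. A formula is identified with the set of
encodings of its clauses. The \emph{pebbling formula} $\peb(G)$ has a variable
$x_v$ and a clause $x_v\vee\bigvee_{u\in\pred(v)}\bar x_u$ for each vertex $v$,
together with the clause $\bar x_v$ for the sink $v$.

By \emph{the cube} we mean the set of all $\{0,1\}$-assignments to the variables
under consideration. The constant $1$ counts as a monomial.

\subsection{Algebraic Proof Systems}

Let $P$ be a set of polynomials over $\F$. The \emph{axioms} are the members of
$P$ and the Boolean axioms $x^2-x$, one for each variable $x$.

\begin{defi}
Let $I_d(P)$ be the linear span of the products $mf$ of degree at most $d$, where
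$m$ is a monomial and $f$ is an axiom. An \emph{NS refutation} of degree $d$ is a
representation of $1$ as an element of $I_d(P)$.

A \emph{PC refutation} is a sequence of polynomials ending in $1$, in which each
line is an axiom, a linear combination of two earlier lines, or the product of
an earlier line $f$ and a variable. It is an \emph{MC refutation} if in every
such product $f$ is a monomial or a monomial times an axiom. The degree of the
refutation is the largest degree of its lines.
\end{defi}

We denote the least degree of a refutation of $P$ by $\deg_\NS(P)$,
$\deg_\MC(P)$ and $\deg_\PC(P)$. We have
$\deg_\PC(P)\le\deg_\MC(P)\le\deg_\NS(P)$. A refutation remains valid over an
extension of $\F$, so in lower bound proofs we may enlarge the field.

A polynomial of degree at most $d$ that vanishes on the cube lies in the span of
the multiples of Boolean axioms of degree at most $d$, as can be seen by
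multilinearizing it. In particular, let $P$ be an unsatisfiable set of
polynomials of degree at most $c$ in $n$ variables. For each point $a$ of the cube
choose $f_a\in P$ with $f_a(a)\ne0$, and let $\delta_a$ be the multilinear
indicator of $a$. Then $\sum_a\delta_af_a/f_a(a)=1$ on the cube, and so
$\deg_\NS(P)\le n+c$.

\begin{thm}[\cite{dRMNPRV20,dRMNR21}]\label{thm:rev}
Over every field and for every single-sink DAG $G$,
$\deg_\NS(\peb(G))=\Rev(G)$.
\end{thm}

Our lower bounds for MC start from the following simple fact.

\begin{lem}\label{lem:first}
If $P$ has an MC refutation of degree at most $d$, then $I_d(P)$ contains a
monomial.
\end{lem}

\begin{proof}
Consider the first line that is a nonzero scalar multiple of a monomial. It
exists because the last line is $1$. Up to and including this line, the
multiplication rule has only been applied to products of a monomial and an
axiom. All these lines therefore belong to $I_d(P)$.
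\end{proof}

\section{Linear forms as free variables}\label{sec:zero}

Throughout this section $\F$ has characteristic zero. We call a variable
\emph{free} if it ranges over $\F$ and has no Boolean axiom. Degree lower bounds
are much easier to prove with free variables, as in the classical example of
Lazard, Mora and Philippon (see \cite{GV01}). Our aim is to transfer such bounds
to Boolean variables. A free variable can be imitated up to degree $n$ by the sum
of $n$ Boolean ones, but using disjoint sums for $n$ free variables would take
$n^2$ Boolean variables. We use overlapping sums instead, with coefficients taken
from a matrix of the kind that appears in Kashin's theorem \cite{Kashin77}.

\begin{defi}
A real $N\times k$ matrix $M$ is \emph{$s$-spread} if for every nonzero
$\alpha\in\mathbb R^k$ and every $T\subseteq[N]$ with $|T|\le s$, the vector
$c=M\alpha$ satisfies
\[
\sum_{a\in T}c_a^2<\sum_{a\notin T}c_a^2 .
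\]
\end{defi}

Taking $T=\emptyset$ shows that the columns of $M$ are linearly independent. If
$t\le s$ rows are deleted from an $s$-spread matrix, the result is
$(s-t)$-spread. This follows by applying the definition to the union of $T$ and
the deleted rows. The next lemma is standard.

\begin{lem}\label{lem:spread}
There is a constant $L$ such that for every $k\ge1$ there is a $2k$-spread
$Lk\times k$ matrix with entries $\pm1$.
\end{lem}

\begin{proof}
We use the following bound \cite[Theorem 4.6.1]{Ver18}. There is an absolute
constant $c_0$ such that for every $t\ge0$, a uniformly random $m\times k$ sign
matrix $R$ satisfies, with probability at least $1-2e^{-t^2}$,
\[
\bigl(\sqrt m-c_0(\sqrt k+t)\bigr)\|\alpha\|\le\|R\alpha\|\le
\bigl(\sqrt m+c_0(\sqrt k+t)\bigr)\|\alpha\|\qquad\text{for all }\alpha\in\mathbb R^k.
\]
Let $M$ be a random $Lk\times k$ sign matrix and $t^2=4k\ln L$. Apply the bound to
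$M$ and to each of its at most $(eL/2)^{2k}$ submatrices $M_T$ with $2k$ rows. The
probability of some failure is at most $4(e/(2L))^{2k}$, which is less than $1$
for $L\ge4$. If there is no failure, then
\[
\|M_T\alpha\|\le O(\sqrt{\ln L})\sqrt k\,\|\alpha\|
\qquad\text{and}\qquad
\|M\alpha\|\ge\bigl(\sqrt L-O(\sqrt{\ln L})\bigr)\sqrt k\,\|\alpha\|.
\]
For a large enough constant $L$ this gives
$\|M_T\alpha\|^2<\frac12\|M\alpha\|^2$ for all $T$ and all $\alpha\ne0$.
\end{proof}

We show next that the forms defined by a spread matrix can be treated as free
variables. The computation in the first step of the proof is a version, for many
forms at once, of the well known argument with raising and lowering operators on
the Boolean lattice (see e.g.\ \cite{Proctor82}).

\begin{lem}\label{lem:rho}
Let $M$ be a $d$-spread $N\times k$ integer matrix, and for $i\in[k]$ let
$\ell_i=b_i+\sum_aM_{ai}z_a$ with $b_i\in\Z$. There is a linear map $\rho$ from
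the polynomials of degree at most $d$ in $\F[z_1,\dots,z_N]$ to
$\F[w_1,\dots,w_k]$ such that
\begin{enumerate}
\item $\rho(1)=1$ and $\deg\rho(f)\le\deg f$,
\item $\rho(f)=0$ if $f$ vanishes on the cube,
\item $\rho(\ell_if)=w_i\,\rho(f)$ for all $i\in[k]$ and all $f$ with $\deg f<d$.
\end{enumerate}
\end{lem}

\begin{proof}
We construct $\rho$ over $\Q$. The general case follows by extending scalars.
Let $A=\Q[z_1,\dots,z_N]/(z_1^2,\dots,z_N^2)$, let $A_e$ be its homogeneous part
of degree $e$, and let $\lambda_i=\sum_aM_{ai}z_a\in A_1$. We give $A$ the inner
product in which the monomials $z_T=\prod_{a\in T}z_a$ are orthonormal. Let $U_i$
be multiplication by $\lambda_i$ and let $D_i$ be its adjoint:
\[
U_iz_T=\sum_{a\notin T}M_{ai}\,z_{T\cup\{a\}},\qquad
D_iz_T=\sum_{a\in T}M_{ai}\,z_{T\setminus\{a\}}.
\]
The terms that exchange an element of $T$ for an element outside $T$ are the same
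in $D_jU_iz_T$ and in $U_iD_jz_T$. Hence
\begin{equation}\label{eq:comm}
(D_jU_i-U_iD_j)\,z_T=\Bigl(\sum_{a\notin T}M_{ai}M_{aj}-\sum_{a\in T}M_{ai}M_{aj}\Bigr)z_T .
\end{equation}

\textbf{Relations among the $\lambda_i$.} We claim that if $e<d$ and
$f_1,\dots,f_k\in A_e$ satisfy $\sum_i\lambda_if_i=0$, then
\begin{equation}\label{eq:koszul}
f_i=\sum_j\lambda_jg_{ij}\qquad\text{for some }g_{ij}\in A_{e-1}\text{ with }g_{ij}=-g_{ji}.
\end{equation}
The tuples of the form \eqref{eq:koszul} are a subspace of the solutions of
$\sum_i\lambda_if_i=0$. It is enough to show that a solution $(f_1,\dots,f_k)$
orthogonal to this subspace is zero. Such a solution satisfies
$\langle f_i,U_jg\rangle=\langle f_j,U_ig\rangle$ for all $g\in A_{e-1}$, that is,
$D_jf_i=D_if_j$ for all $i,j$. For $|T|=e$, let $\alpha_T\in\Q^k$ list the
coefficients of $z_T$ in $f_1,\dots,f_k$, and let $c_T=M\alpha_T$. By
\eqref{eq:comm},
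\[
0=\Bigl\|\sum_iU_if_i\Bigr\|^2=\sum_{i,j}\langle D_jU_if_i,f_j\rangle
=\sum_{i,j}\langle D_jf_i,D_if_j\rangle
+\sum_{|T|=e}\Bigl(\sum_{a\notin T}c_{T,a}^2-\sum_{a\in T}c_{T,a}^2\Bigr).
\]
The first sum on the right is $\sum_{i,j}\|D_jf_i\|^2\ge0$. In the second, the
term for $T$ is positive unless $\alpha_T=0$, because $M$ is $d$-spread. So all
$\alpha_T$ are zero, which proves the claim.

\textbf{A basis.} Choose monomials $h_0=1,h_1,h_2,\dots$ whose classes are a basis
of $A/(\lambda_1,\dots,\lambda_k)$. Let $B$ be the free graded
$\Q[w_1,\dots,w_k]$-module with a generator $\varepsilon_\beta$ of degree
$\deg h_\beta$ for each $\beta$. Define $\varphi:B\to A$ by
$\varphi(w^\gamma\varepsilon_\beta)=\lambda^\gamma h_\beta$ for all exponent
vectors $\gamma$. By induction on the degree, $\varphi$ is surjective.

We show that $\varphi$ is injective in degrees at most $d$. Otherwise let $u\ne0$
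be a homogeneous element of the kernel of least degree $e\le d$. The $h_\beta$ are
independent modulo $(\lambda_1,\dots,\lambda_k)$, so $u=\sum_iw_iu_i$ with $u_i$ of
degree $e-1$. Then $\sum_i\lambda_i\varphi(u_i)=0$. By \eqref{eq:koszul} and
surjectivity, $\varphi(u_i)=\sum_j\lambda_j\varphi(u_{ij})$ for some
$u_{ij}=-u_{ji}$ of degree $e-2$. The minimality of $e$ gives
$u_i=\sum_jw_ju_{ij}$. But then $u=\sum_{i,j}w_iw_ju_{ij}=0$, a contradiction.

\textbf{The map $\rho$.} In the multilinearization of $\ell^\gamma h_\beta$, the
part of degree $|\gamma|+\deg h_\beta$ is $\lambda^\gamma h_\beta$. It follows that
for each $e\le d$, the multilinearized products $\ell^\gamma h_\beta$ with
$|\gamma|+\deg h_\beta\le e$ are a basis of the multilinear polynomials of degree
at most $e$. To define $\rho(f)$, multilinearize $f$, expand it in this basis, and
send $\ell^\gamma h_0$ to $w^\gamma$ and $\ell^\gamma h_\beta$ to $0$ for
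$\beta\ne0$. Property~2 holds by definition. Properties~1 and~3 hold for the basis
elements, and hence for all $f$.
\end{proof}

Let $Q$ be a set of polynomials in free variables $w_1,\dots,w_k$ and Boolean
variables $x_1,\dots,x_n$. We denote by $Q[\ell]$ the set obtained by substituting
$\ell_i$ for $w_i$. All its variables $x_i$ and $z_a$ are Boolean.

\begin{cor}\label{cor:transfer}
Let $\ell_1,\dots,\ell_k$ be as in Lemma~\ref{lem:rho}. If
$\deg_\NS(Q[\ell])\le d$, then there are polynomials $g_f(w,x)$, for $f\in Q$, with
$\deg(g_ff)\le d$ and $\sum_{f\in Q}g_ff=1$ on $\F^k\times\{0,1\}^n$.
\end{cor}

\begin{proof}
Extend $\rho$ by treating the $x_i$ as scalars, and apply it to the refutation.
The linear parts of the $\ell_i$ are independent, so $\deg f(\ell,x)=\deg f$ for
$f\in Q$. By Property~3, a product $m\cdot f(\ell,x)$ of degree at most $d$ is sent
to $\rho(m)f(w,x)$, which again has degree at most $d$. Multiples of $z_a^2-z_a$
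are sent to $0$, and multiples of $x_i^2-x_i$ are sent to multiples of
$x_i^2-x_i$.
\end{proof}

\subsection{Degree separations}

We begin with MC and NS. Take free variables $w_1,\dots,w_n,y_1,\dots,y_n$ and
Boolean variables $x_1,\dots,x_n$, and let $w_0$ stand for the constant $1$. Define
\[
Q_n=\bigl\{\,x_i-y_iw_i,\ \ (1-x_i)(w_i-w_{i-1})\ :\ i\in[n]\,\bigr\}\cup\{w_n\}.
\]
This is an induction principle for the property $w_i\ne0$. If $x_i=1$ then $y_i$ is
an inverse of $w_i$, and if $x_i=0$ then $w_i=w_{i-1}$. In both cases $w_i$ is
nonzero if $w_{i-1}$ is, yet the last axiom says $w_n=0$.

\begin{lem}\label{lem:pole}
Let $Z_n$ be the set of points with $x\in\{0,1\}^n$ and $w,y\in\F^n$ at which all
the polynomials $x_i-y_iw_i$ and $(1-x_i)(w_i-w_{i-1})$ vanish. If $g\,w_n=1$ on
$Z_n$, then $g$ contains a monomial whose total degree in the variables $x_i$ and
$y_i$ is at least $n$.
\end{lem}

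\begin{proof}
We use induction on $n$. For $n=0$ the set $Z_0$ is a single point and $g=1$. For
$n\ge1$ write
\[
g=\sum_{a,b\ge0}x_n^a\,y_n^b\,g_{ab}(w_n),
\]
where each $g_{ab}(t)$ is a polynomial in $t$ whose coefficients are polynomials
in the variables of index less than $n$. Let $g'(t)$ be obtained from
\[
-\sum_{(a,b)\ne(0,0)}t^{-b}g_{ab}(t)
\]
by deleting all terms with a negative power of $t$.

Fix a point of $Z_{n-1}$, and evaluate the coefficients of $g_{ab}$ and $g'$ at
this point. For every $t\in\F\setminus\{0\}$, setting $(x_n,y_n,w_n)=(1,1/t,t)$
extends the point to a point of $Z_n$. Therefore
\[
g_{00}(t)+\sum_{(a,b)\ne(0,0)}t^{-b}g_{ab}(t)=t^{-1}.
\]
Since $\F$ is infinite, this is an identity of Laurent polynomials in $t$.
Comparing the nonnegative powers gives $g_{00}(t)=g'(t)$. Setting
$(x_n,y_n,w_n)=(0,0,w_{n-1})$ also extends the point to a point of $Z_n$, and so
$g_{00}(w_{n-1})\,w_{n-1}=1$.

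We conclude that $g'(w_{n-1})\,w_{n-1}=1$ on all of $Z_{n-1}$. By the induction
hypothesis, $g'$ contains a monomial of degree at least $n-1$ in the variables
$x_i,y_i$. Then so does some $g_{ab}$ with $(a,b)\ne(0,0)$, and the factor
$x_n^ay_n^b$ raises this degree to at least $n$.
\end{proof}

\begin{thm}\label{thm:mc-ns}
For every $n\ge1$ there is a set $P_n$ of $2n+1$ polynomials of degree at most $2$,
with integer coefficients and $O(n)$ Boolean variables, such that over every field
of characteristic zero
\[
\deg_\MC(P_n)\le3\qquad\text{and}\qquad\deg_\NS(P_n)\ge n+1 .
\]
\end{thm}

\begin{proof}
Take the matrix of Lemma~\ref{lem:spread} with $k=2n$, and call the corresponding
homogeneous linear forms $W_1,\dots,W_n,Y_1,\dots,Y_n$. Let $W_0=1$. The set $P_n$
is obtained from $Q_n$ by substituting $W_i$ for $w_i$ and $Y_i$ for $y_i$. It has
$(2L+1)n$ variables.

\textbf{Upper bound.} For $0\le i\le n$ we have
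\begin{equation}\label{eq:tele}
W_i=W_n-\sum_{j>i}(1-x_j)(W_j-W_{j-1})-\sum_{j>i}x_j(W_j-W_{j-1}).
\end{equation}
We derive the monomials $x_n,x_{n-1},\dots,x_1$ in this order. Let $i\ge1$ and
suppose that $x_j$ has been derived for all $j>i$. Multiplying \eqref{eq:tele} by
$Y_i$ expresses $Y_iW_i$ as a linear combination of polynomials of two kinds: an
axiom times a variable $z_a$, and monomials $x_jz_az_b$ with $j>i$. MC derives both
kinds in degree $3$. Adding the axiom $x_i-Y_iW_i$ gives $x_i$. Once all $x_j$ have
been derived, \eqref{eq:tele} with $i=0$ yields $W_0=1$ in the same way.

\textbf{Lower bound.} Suppose that $\deg_\NS(P_n)\le n$. The matrix is $n$-spread,
so Corollary~\ref{cor:transfer} gives an identity $\sum_{f\in Q_n}g_ff=1$ in which
the multiplier $g$ of $w_n$ has degree at most $n-1$. On $Z_n$ this identity reads
$g\,w_n=1$, contradicting Lemma~\ref{lem:pole}.
\end{proof}

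To separate PC from MC we replace \emph{all} variables by linear forms. Setting a
few Boolean variables to $1$ then leaves the system as hard as before, and for this
reason MC cannot derive any monomial.

\begin{thm}\label{thm:pc-mc-zero}
For every $n\ge1$ there is a set $P'_n$ of $n+1$ polynomials of degree at most $2$,
with integer coefficients and $O(n)$ Boolean variables, such that over every field
of characteristic zero
\[
\deg_\PC(P'_n)\le2\qquad\text{and}\qquad\deg_\MC(P'_n)\ge n+1 .
\]
\end{thm}

\begin{proof}
With free variables $y,w_1,\dots,w_n$ and $w_0=1$, let
\[
Q'_n=\{\,w_{i-1}-yw_i:i\in[n]\,\}\cup\{w_n\}.
\]
Take the matrix of Lemma~\ref{lem:spread} with $k=n+1$, and let $P'_n$ be obtained
by substituting the corresponding forms $Y,W_1,\dots,W_n$. From $W_i$, PC derives
$YW_i$ and then $W_{i-1}$ in degree $2$. Starting from the axiom $W_n$ it reaches
$W_0=1$.

Suppose that $\deg_\MC(P'_n)\le n$. By Lemma~\ref{lem:first}, $I_n(P'_n)$ contains
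a monomial. Set its at most $n$ variables to $1$. This produces an NS refutation of
degree at most $n$ of $Q'_n[\ell]$, where $\ell$ denotes the restricted forms. Their
matrix arises from a $(2n+2)$-spread matrix by deleting at most $n$ rows, so it is
$n$-spread. Corollary~\ref{cor:transfer} gives an identity
$\sum_{f\in Q'_n}g_ff=1$ in which the multiplier $g$ of $w_n$ has degree at most
$n-1$. Substitute $y=t$ and $w_i=t^{-i}$. All the polynomials $w_{i-1}-yw_i$ vanish,
and we obtain $g(t,t^{-1},\dots,t^{-n})=t^n$ for all $t\ne0$. This is impossible,
since no power of $t$ above $t^{n-1}$ occurs on the left.
\end{proof}

\section{Polynomial Calculus and finite field multiplication}\label{sec:pos}

Let now $\F$ have characteristic $p>0$. A linear form $\ell$ over $\F_p$ satisfies
$\ell^p=\ell$ on the cube, so it cannot play the role of a free variable. We use
the Frobenius map instead. In the field $\K=\F_{p^n}$ one can pass from $XY$ to
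$X^pY$, $X^{p^2}Y,\dots$ in steps of constant degree over $\F_p$. We show that
doing this in a single step requires linear degree. Writing equations over $\K$ in
coordinates is known as Weil descent. Its use together with the Frobenius map to
obtain degree \emph{upper} bounds is familiar from algebraic cryptanalysis
\cite{HKYY18}.

Fix a basis $\theta_1,\dots,\theta_n$ of $\K$ over $\F_p$. We need two standard
facts \cite[Section 3.4]{LN97}. First, the Moore matrix
$(\theta_a^{p^i})_{0\le i<n,\,a\in[n]}$ is invertible. Hence each coordinate of
$X\in\K$ is a fixed $\K$-linear combination of $X,X^p,\dots,X^{p^{n-1}}$. Second, if
$H\subseteq\K$ is an affine $\F_p$-subspace, then $\prod_{h\in H}(X-h)$ is a
constant plus a linear combination of the powers $X^{p^i}$.

\begin{defi}
Take Boolean variables $x_{a,r}$ and $y_{a,r}$ for $a\in[n]$ and $r\in[p-1]$. Let
\[
\xi_a=\sum_rx_{a,r},\qquad\eta_a=\sum_ry_{a,r},\qquad
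X=\sum_a\theta_a\xi_a,\qquad Y=\sum_a\theta_a\eta_a .
\]
Write $XY=\sum_c\theta_cB_c$, where the \emph{coordinates} $B_c$ of $XY$ are
bilinear forms in $\xi$ and $\eta$ over $\F_p$. We define
\[
P_{p,n}=\{B_1,\dots,B_n,\ \xi_1+1,\ \eta_1+1\}.
\]
\end{defi}

The system says that $XY=0$ although $X$ and $Y$ are nonzero, so it is
unsatisfiable. On the cube, $\xi_a=-1$ holds exactly when all $p-1$ variables
$x_{a,r}$ are $1$, and similarly for $\eta_a$.

\begin{lem}\label{lem:frob}
Suppose that $I_d(P_{p,n})$ contains a monomial $m$. Let $T,T'\subseteq[n]$ be sets
of the same size $t$, both containing $1$, such that each variable of $m$ is some
$x_{a,r}$ with $a\in T$ or some $y_{a,r}$ with $a\in T'$. Then
\[
d\ge(p-1)\bigl(\lfloor n/2\rfloor-t+1\bigr).
\]
\end{lem}

\begin{proof}
Let $n'=\lfloor n/2\rfloor$. We may assume that $t\le n'$ and that $\F$ contains
$\K$.

\textbf{Passing to $\K$.} Let $J$ be the product of all $x_{a,r}$ with $a\in T$ and
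all $y_{a,r}$ with $a\in T'$. On the cube we have $Jm=J$ and
$J(\xi_1+1)=J(\eta_1+1)=0$. Multiplying the representation of $m$ by $J$ we obtain
\[
J=\sum_cg_cB_c\quad\text{on the cube},\qquad\deg g_c\le d-2+2t(p-1),
\]
and we may take the $g_c$ to be multilinear. Average this identity over the
permutations of the $p-1$ variables inside each sum $\xi_a$ and $\eta_a$. This is
possible because $(p-1)!$ is invertible in $\F$, and it leaves $J$ and the $B_c$
unchanged. On the cube, the average of a product of $e$ distinct variables from
$\xi_a$ is $\binom{\xi_a}{e}/\binom{p-1}{e}$, a polynomial of degree $e$ in $\xi_a$.
So we can assume that each $g_c$ is a polynomial in $\xi$ and $\eta$, with the same
degree bound.

We now have an identity between functions of $(\xi,\eta)\in\F_p^{2n}$, or
equivalently of $(X,Y)\in\K^2$. Each $\xi_a$ is a linear combination of the
$X^{p^i}$, each $\eta_a$ of the $Y^{p^i}$, and each $B_c$ of the $(XY)^{p^j}$.
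Therefore:
\begin{itemize}
\item[$(*)$] The function $J$ is a linear combination of products of at most
$d+2t(p-1)$ factors $X^{p^i}$ and $Y^{p^i}$, $0\le i<n$. Each of these products has,
for some $j$, both $X^{p^j}$ and $Y^{p^j}$ among its factors.
\end{itemize}
Every function $\K^2\to\F$ is given by a unique \emph{reduced} polynomial, with
degree less than $p^n$ in each of $X$ and $Y$. We write exponents in base $p$ with
$n$ digits, whose positions are regarded as elements of $\Z_n$.

\textbf{A monomial of $J$.} We have $J=J_1(X)J_2(Y)$, where $J_1$ and $J_2$ are the
indicators of affine subspaces of $\K$ with $p^{n-t}$ elements. Let $H$ be the
subspace for $J_1$, and let $\Lambda(X)=\prod_{h\in H}(X-h)$. The derivative of
$\Lambda$ is a constant $c$, which is nonzero because the roots are simple. The
polynomial $(X^{p^n}-X)/\Lambda(X)$ vanishes on $\K\setminus H$, and differentiation
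shows that it equals $-1/c$ on $H$. Hence the reduced polynomial of $J_1$ has degree
exactly $p^n-p^{n-t}$. This exponent has the digit $p-1$ in $t$ consecutive positions
and $0$ elsewhere. Since $J_1^p=J_1$ as functions, the set of exponents occurring in
$J_1$ is closed under cyclic shifts of the digits. The same holds for $J_2$. So the
reduced polynomial of $J$ contains the monomial $X^\alpha Y^\beta$ with
\[
\alpha=\sum_{i\in S}(p-1)p^i,\quad\beta=\sum_{i\in S'}(p-1)p^i,\qquad
S=\{0,\dots,t-1\},\quad S'=S+n' .
\]

\textbf{Counting carries.} One of the products in $(*)$ must reduce to
$X^\alpha Y^\beta$. Fix this product and its index $j$. Put a token on position $i$
for each of its factors $X^{p^i}$. As long as some position $i$ holds $p$ tokens,
replace them by one token on position $i+1\bmod n$. Such a carry does not change the
function represented, and it lowers the number of tokens by $p-1$. When no carry is
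possible, the tokens are the digits of $\alpha$. There are then $t(p-1)$ tokens, all
on $S$.

Let $\delta\ge0$ be least with $j+\delta\bmod n\in S$. The token that started on
position $j$ has been carried to $S$, so there were at least $\delta$ carries. The
product therefore has at least $(p-1)(t+\delta)$ factors $X^{p^i}$. In the same way
it has at least $(p-1)(t+\delta')$ factors $Y^{p^i}$, where $\delta'$ is defined using
$S'$. The cyclic distance between $S$ and $S'$ is at least $n'-t+1$, so
$\delta+\delta'\ge|\delta-\delta'|\ge n'-t+1$. Comparing with $(*)$,
\[
d+2t(p-1)\ge(p-1)(2t+n'-t+1). \qedhere
\]
\end{proof}

\begin{thm}\label{thm:pc-mc-pos}
The set $P_{p,n}$ consists of $n+2$ polynomials of degree at most $2$ in $2(p-1)n$
Boolean variables. Over every field of characteristic $p$,
\[
\deg_\PC(P_{p,n})\le p+1,\qquad
\deg_\MC(P_{p,n})\ge\frac{p-1}{p}\Bigl\lfloor\frac n2\Bigr\rfloor,\qquad
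\deg_\NS(P_{p,n})\ge(p-1)\Bigl\lfloor\frac n2\Bigr\rfloor .
\]
\end{thm}

\begin{proof}
\textbf{Upper bound.} Let $X_i=\sum_a\theta_a^{p^i}\xi_a$. We derive the coordinates
of $X_iY$ for $i=0,\dots,n-1$. For $i=0$ they are axioms. Each coordinate of
$X_i^{p-1}\cdot X_iY$ is a sum of coordinates of $X_iY$ multiplied by polynomials of
degree $p-1$ over $\F_p$, so PC derives it in degree $p+1$. On the cube
$X_i^p=X_{i+1}$, so the Boolean axioms turn these polynomials into the coordinates of
$X_{i+1}Y$ within the same degree.

Since $\xi_1$ is a $\K$-linear combination of the $X_i$, the coordinates of $\xi_1Y$
are $\F_p$-linear combinations of the derived polynomials. The first of these
coordinates is $\xi_1\eta_1$. Finally,
$1=\xi_1\eta_1-\xi_1(\eta_1+1)+(\xi_1+1)$.

\textbf{Lower bounds.} For NS apply Lemma~\ref{lem:frob} with $m=1$ and $t=1$. If
there is an MC refutation of degree $d$, then by Lemma~\ref{lem:first} the space
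$I_d(P_{p,n})$ contains a monomial. It has at most $d$ variables, so
Lemma~\ref{lem:frob} applies with some $t\le d+1$. This gives
$d\ge(p-1)(\lfloor n/2\rfloor-d)$, which is the stated bound.
\end{proof}

Combining Theorems~\ref{thm:pc-mc-zero} and~\ref{thm:pc-mc-pos} we obtain the
following, with constants that depend only on the characteristic.

\begin{cor}\label{cor:all}
Over every field there is a family of unsatisfiable sets of $O(n)$ polynomials of
degree at most $2$ in $O(n)$ Boolean variables that have PC refutations of constant
degree and require degree $\Omega(n)$ in MC, and hence also in NS.
\end{cor}

\section{Monomial Calculus and condensed pebbling formulas}\label{sec:cnf}

In this section $\F$ is arbitrary and all instances are CNF formulas. Unlike NS and
PC, Monomial Calculus is sensitive to the signs of the variables. This alone gives a
large separation.

\begin{obs}\label{obs:flip}
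Let $G$ have in-degree at most $2$, and substitute $1-x_v$ for each $x_v$ in
$\peb(G)$. This does not change the NS degree. The axiom for $v$ becomes
$x_v\prod_{u\in\pred(v)}(1-x_u)$, which is $x_v$ plus a linear combination of
monomials divisible by some $x_u$ with $u\in\pred(v)$. So MC derives the monomials
$x_v$ in topological order in degree $3$, and then obtains $1$ from the axiom $1-x_v$
for the sink. By Theorems~\ref{thm:ptc} and~\ref{thm:rev}, there are formulas of width
$3$ with $n$ variables, MC degree at most $3$ and NS degree $\Omega(n/\log n)$.
\end{obs}

To go further we take a graph with about $n\log n$ vertices and let its vertices share
$O(n)$ variables. This is Razborov's hardness condensation \cite{Raz16}, which
Berkholz and Nordstr\"om \cite{BN20} applied to pebbling formulas in Resolution. We
show that it preserves NS degree, working with characters as in \cite{BGIP01}. The
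following lemma is the usual probabilistic construction of expanders.

\begin{lem}\label{lem:expander}
Let $n\ge2$ and $\kappa\ge1$ be integers, and let
\[
k=4(\kappa+1),\qquad r=\Bigl\lfloor\frac{2^{-15}\,n}{k\,(\log n)^{1/\kappa}}\Bigr\rfloor .
\]
For every set $V$ with $|V|\le n\log n$ there are sets $\Gamma(v)\subseteq[n]$,
$v\in V$, of size at most $k$ with the following property. For every $U\subseteq V$
with $|U|\le r$, at least $k|U|/2$ elements of $[n]$ belong to $\Gamma(v)$ for exactly
one $v\in U$.
\end{lem}

\begin{proof}
Let each $\Gamma(v)$ consist of $k$ independent uniform draws from $[n]$. Fix $U$ with
$|U|=s\le r$ and reveal its $ks$ draws in order. Each draw repeats an earlier one with
probability at most $ks/n$. If there are at most $ks/4$ repetitions, then at least
$ks/2$ elements are drawn exactly once. So $U$ violates the property with probability
at most $2^{ks}(ks/n)^{(\kappa+1)s}$. There are at most $(en\log n/s)^s$ sets of size
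$s$, and $k\le8\kappa$. The total probability of a violation is thus at most
\[
\sum_{s=1}^r\Bigl(e\,k\,2^k\,(ks/n)^\kappa\log n\Bigr)^s
\le\sum_{s\ge1}\bigl(8e\kappa\,2^{-7\kappa}\bigr)^s\le\sum_{s\ge1}3^{-s}<1. \qedhere
\]
\end{proof}

\begin{thm}\label{thm:cnf}
For every field, every sufficiently large $n$ and every integer
$1\le\kappa\le\log\log n$, there is an unsatisfiable CNF formula $F$ of width
$O(\kappa)$, with at most $4n$ variables and $2^{O(\kappa)}n\log n$ clauses, such that
\[
\deg_\MC(F)=O(\kappa)\qquad\text{and}\qquad
\deg_\NS(F)=\Omega\Bigl(\frac{n}{(\log n)^{1/\kappa}}\Bigr).
\]
The implied constants are absolute.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:ptc} there is a single-sink DAG $G=(V,E)$ of in-degree at most $2$
with $|V|\le n\log n$ and $\Rev(G)=\Omega(n)$. Take $k$, $r$ and $\Gamma$ from
Lemma~\ref{lem:expander}. Choose $q\in\{2,3\}$ different from the characteristic of
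$\F$.

\textbf{The formula.} For each $j\in[n]$ there are two \emph{main} variables
$b_{j,1},b_{j,2}$, which define the value $s_j=b_{j,1}+b_{j,2}\in\Z_q$. The variables
of a vertex $v$ are the $b_{j,1},b_{j,2}$ with $j\in\Gamma(v)$. An assignment to them
makes $v$ \emph{true} if $\sigma_v=\sum_{j\in\Gamma(v)}s_j$ is $0$ in $\Z_q$, and
\emph{false} otherwise.

As in \cite{ABRW02}, each main variable $b$ has a twin $b'$ standing for its negation.
We enforce this with two clauses, encoded by $bb'$ and $(1-b)(1-b')$. For an assignment
$\alpha$ to some main variables let
\[
m_\alpha=\prod_{\alpha(b)=1}b\prod_{\alpha(b)=0}b' .
\]
This monomial encodes a clause that forbids $\alpha$. For every clause $C$ of
$\peb(G)$, and every assignment $\alpha$ to the variables of the vertices in $C$ under
which $C$ is false, $F$ contains the clause $m_\alpha$. The width is at most $6k$ and
there are at most $4n+2^{6k}(|V|+1)$ clauses.

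\textbf{Upper bound.} For a main variable $b$ not assigned by $\alpha$,
\[
m_\alpha=m_\alpha b+m_\alpha b'+m_\alpha(1-b)(1-b')-m_\alpha bb' .
\]
The last two terms are monomials times axioms. By repeating this step, MC derives
$m_\alpha$ in degree at most $6k+1$ from the monomials $m_\gamma$, where $\gamma$ ranges
over the extensions of $\alpha$ to a fixed set of at most $6k$ main variables.

We go through the vertices $v$ in topological order, and derive $m_\alpha$ for every
assignment $\alpha$ to the variables of $v$ that makes $v$ false. Let $\gamma$ extend
$\alpha$ to the variables of $v$ and $\pred(v)$. If $\gamma$ makes all predecessors true,
then $m_\gamma$ is an axiom. Otherwise $m_\gamma$ is a multiple of a monomial derived
earlier. So $m_\alpha$ can be derived. At the end, for every assignment $\gamma$ to the
variables of the sink, $m_\gamma$ is an axiom or has been derived. This yields
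$m_\emptyset=1$.

\textbf{Lower bound.} Suppose that $F$ has an NS refutation of degree $d$, and let
$D=\lfloor2d/k\rfloor+3$. We claim that
\begin{equation}\label{eq:goal}
D\ge\min\{r/2,\ \Rev(G)\}.
\end{equation}
This proves the theorem, because $r$ tends to infinity with $n$,
$kr=\Omega(n/(\log n)^{1/\kappa})$ and $\Rev(G)=\Omega(n)$. To prove the claim we assume
$2D\le r$ and construct an NS refutation of $\peb(G)$ of degree at most $D$. Then
Theorem~\ref{thm:rev} gives $D\ge\Rev(G)$.

We may assume that $\F$ contains a primitive $q$-th root of unity $\omega$. The
characters $\chi_\beta(s)=\omega^{\beta\cdot s}$, $\beta\in\Z_q^n$, are a basis of the
functions $\Z_q^n\to\F$. We write $|\beta|$ for the number of nonzero entries of a vector
$\beta$. A function depending on at most $d$ coordinates is a linear combination of
characters with $|\beta|\le d$.

For each value of $s_j$ fix values of $b_{j,1},b_{j,2}$ that represent it, and give the
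twins the opposite values. Every polynomial then becomes a function of $s\in\Z_q^n$. The
Boolean axioms and the twin clauses become zero. Let $A_C(s)$ be the indicator that the
clause $C$ of $\peb(G)$ is false. If the axiom $m_\alpha$ comes from $C$, then a product
$m\,m_\alpha$ of degree at most $d$ depends on at most $d$ coordinates and equals
$m\,m_\alpha A_C$. The refutation therefore shows that
\begin{equation}\label{eq:span}
1\in\mathrm{span}\{\chi_\beta A_C\ :\ |\beta|\le d,\ C\in\peb(G)\}.
\end{equation}

For $u\in\Z_q^V$ define $\hat u\in\Z_q^n$ by $\hat u_j=\sum_{v:\,j\in\Gamma(v)}u_v$, so
that $\hat u\cdot s=u\cdot\sigma$. By Lemma~\ref{lem:expander},
\begin{equation}\label{eq:exp}
|\hat u|\ge k|u|/2\qquad\text{whenever }|u|\le r .
\end{equation}
As $2D\le r$, the linear map $u\mapsto\hat u$ is injective on the vectors with
$|u|\le D$. Let $\psi_u$ be the function $\prod_v\omega^{u_v(1-x_v)}$ on $\{0,1\}^V$. It
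is given by a polynomial of degree at most $|u|$, and $\psi_{u+u'}=\psi_u\psi_{u'}$. We
define a linear map $\tau$ from functions on $\Z_q^n$ to functions on $\{0,1\}^V$ by
\[
\tau(\chi_{\hat u})=\psi_u\quad\text{if }|u|\le D,\qquad
\tau(\chi_\beta)=0\quad\text{for all other }\beta .
\]
In particular $\tau(1)=1$.

Fix a clause $C$. As a function of an arbitrary vector $\sigma\in\Z_q^V$, the indicator
that $C$ is false has an expansion $\sum_{u'}c_{u'}\omega^{u'\cdot\sigma}$, where $u'$
ranges over the vectors supported on the at most three vertices of $C$. Substituting
$\sigma_v=\sum_{j\in\Gamma(v)}s_j$, and then instead $\sigma_v=1-x_v$, gives
\[
A_C=\sum_{u'}c_{u'}\chi_{\widehat{u'}}\qquad\text{and}\qquad
f_C=\sum_{u'}c_{u'}\psi_{u'}\quad\text{on }\{0,1\}^V .
\]
Now let $|\beta|\le d$. If none of the vectors $\beta+\widehat{u'}$ has the form $\hat u$
with $|u|\le D$, then $\tau(\chi_\beta A_C)=0$. Otherwise $\beta=\widehat{u_0}$ for some
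$u_0$ with $|u_0|\le D+3\le r$. By \eqref{eq:exp} we have in fact
$|u_0|\le\lfloor2d/k\rfloor=D-3$. Then $|u_0+u'|\le D$ for all $u'$, and
\[
\tau(\chi_\beta A_C)=\sum_{u'}c_{u'}\psi_{u_0+u'}=\psi_{u_0}f_C .
\]
Applying $\tau$ to \eqref{eq:span} we obtain $1=\sum_Cg_Cf_C$ on $\{0,1\}^V$ with
$\deg g_C\le D-3$. Hence $\deg_\NS(\peb(G))\le D$, and \eqref{eq:goal} follows.
\end{proof}

Choosing $\kappa=\lceil1/\epsilon\rceil$ or $\kappa=\lfloor\log\log n\rfloor$ we get:

\begin{cor}
Over every field there are families of unsatisfiable CNF formulas with $O(n)$ variables
and $n(\log n)^{O(1)}$ clauses that have
\begin{enumerate}
\item constant width, constant MC degree and NS degree $\Omega(n/\log^\epsilon n)$, for any
given $\epsilon>0$;
\item width and MC degree $O(\log\log n)$, and NS degree $\Omega(n)$.
\end{enumerate}
\end{cor}

\section{Conclusions and Open Questions}\label{sec:open}

We have shown that the logarithmic loss in the known degree separations comes from the
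pebbling formulas and not from the proof systems. For quadratic systems the gap between PC
and MC is constant versus linear over every field, and the same holds for the gap between
MC and NS in characteristic zero.

It is open whether constant MC degree is compatible with linear NS degree in positive
characteristic. Theorem~\ref{thm:cnf} misses this by a factor $\log^\epsilon n$ in the lower
bound, or by a factor $\log\log n$ in the upper bound. The systems of
Section~\ref{sec:zero} depend on a random sign matrix, and it would be good to have explicit
ones.

It is also open whether a constant versus linear gap can be achieved by CNF formulas. For
formulas, the best separation between PC and MC remains the one in \cite{JT26}. Ruling out a
linear gap between PC and NS would imply a circuit lower bound, for the following reason.
Suppose that multiplication in $\F_{2^n}$ has circuits with $O(n)$ binary XOR and AND gates,
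in which AND gates are only applied to linear forms. Write a formula of width $3$, with one
variable per gate, stating that the gates are computed correctly, that all outputs are $0$,
and that $\xi_1=\eta_1=1$. Over $\F_2$, PC derives in constant degree that each gate equals the
polynomial of degree at most $2$ it computes, and then refutes $P_{2,n}$. Substituting these
polynomials for the gate variables turns an NS refutation of degree $d$ of the formula into one
of degree at most $2d$ of $P_{2,n}$. By Theorem~\ref{thm:pc-mc-pos}, the formula would have
$O(n)$ variables, constant PC degree and NS degree $\Omega(n)$.

\begin{thebibliography}{99}\small

\bibitem{ABRW02} M.~Alekhnovich, E.~Ben-Sasson, A.~Razborov and A.~Wigderson.
Space complexity in propositional calculus. \emph{SIAM J. Comput.} 31(4), 2002.

\bibitem{BIKPP96} P.~Beame, R.~Impagliazzo, J.~Kraj\'\i\v cek, T.~Pitassi and P.~Pudl\'ak.
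Lower bounds on Hilbert's Nullstellensatz and propositional proofs.
\emph{Proc. London Math. Soc.} 73, 1996.

\bibitem{BG15} C.~Berkholz and M.~Grohe.
Limitations of algebraic approaches to graph isomorphism testing. In \emph{ICALP}, 2015.

\bibitem{BN20} C.~Berkholz and J.~Nordstr\"om.
Supercritical space-width trade-offs for resolution. \emph{SIAM J. Comput.} 49(1), 2020.

\bibitem{BCIP02} J.~Buresh-Oppenheim, M.~Clegg, R.~Impagliazzo and T.~Pitassi.
Homogenization and the polynomial calculus. \emph{Comput. Complexity} 11, 2002.

\bibitem{Buss98} S.~Buss. Lower bounds on Nullstellensatz proofs via designs.
In \emph{Proof Complexity and Feasible Arithmetics}, AMS, 1998.

\bibitem{BGIP01} S.~Buss, D.~Grigoriev, R.~Impagliazzo and T.~Pitassi.
Linear gaps between degrees for the polynomial calculus modulo distinct primes.
\emph{J. Comput. Syst. Sci.} 62, 2001.

\bibitem{Chan13} S.~M.~Chan. Just a pebble game. In \emph{CCC}, 2013.

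\bibitem{CEI96} M.~Clegg, J.~Edmonds and R.~Impagliazzo.
Using the Groebner basis algorithm to find proofs of unsatisfiability. In \emph{STOC}, 1996.

\bibitem{dRMNPRV20} S.~F.~de Rezende, O.~Meir, J.~Nordstr\"om, T.~Pitassi, R.~Robere and
M.~Vinyals. Lifting with simple gadgets and applications to circuit and proof complexity.
In \emph{FOCS}, 2020.

\bibitem{dRMNR21} S.~F.~de Rezende, O.~Meir, J.~Nordstr\"om and R.~Robere.
Nullstellensatz size-degree trade-offs from reversible pebbling.
\emph{Comput. Complexity} 30, 2021.

\bibitem{DT85} P.~Dymond and M.~Tompa.
Speedups of deterministic machines by synchronous parallel machines.
\emph{J. Comput. Syst. Sci.} 30(2), 1985.

\bibitem{GV01} D.~Grigoriev and N.~Vorobjov.
Complexity of Null- and Positivstellensatz proofs. \emph{Ann. Pure Appl. Logic} 113, 2001.

\bibitem{GP17} M.~Grohe and W.~Pakusa. Descriptive complexity of linear equation systems and
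applications to propositional proof complexity. In \emph{LICS}, 2017.

\bibitem{HPV77} J.~Hopcroft, W.~Paul and L.~Valiant.
On time versus space. \emph{J. ACM} 24(2), 1977.

\bibitem{HKYY18} M.-D.~Huang, M.~Kosters, Y.~Yang and S.~L.~Yeo.
On the last fall degree of zero-dimensional Weil descent systems.
\emph{J. Symbolic Comput.} 87, 2018.

\bibitem{JT26} L.-M.~Jaser and J.~Tor\'an. Pebble games and algebraic proof systems.
\emph{Log. Methods Comput. Sci.} 22(2), 12:1--12:16, 2026.

\bibitem{Kashin77} B.~Kashin. Diameters of some finite-dimensional sets and classes of smooth
functions. \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 41(2), 1977.

\bibitem{LN97} R.~Lidl and H.~Niederreiter.
\emph{Finite Fields}, 2nd edition. Cambridge University Press, 1997.

\bibitem{PTC77} W.~Paul, R.~Tarjan and J.~Celoni.
Space bounds for a game on graphs. \emph{Math. Systems Theory} 10, 1977.

\bibitem{Proctor82} R.~Proctor. Representations of $\mathfrak{sl}(2,\mathbb C)$ on posets and
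the Sperner property. \emph{SIAM J. Algebraic Discrete Methods} 3(2), 1982.

\bibitem{Raz16} A.~Razborov.
A new kind of tradeoffs in propositional proof complexity. \emph{J. ACM} 63(2), 2016.

\bibitem{Ver18} R.~Vershynin.
\emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\end{thebibliography}
\end{document}
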